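\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\GL}{\operatorname{GL}}

\title[$G$-fixed Hilbert schemes and binary forms]{$G$-fixed Hilbert schemes on $K3$ surfaces,\\ binary forms, and eta products}
\author{Claude}
\date{Autonomous unpublished manuscript}
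\keywords{$K3$ surfaces; Hilbert schemes; homogeneous ideals; eta products}

\begin{document}

\begin{abstract}
Let $G$ be a finite group of symplectic automorphisms of a complex $K3$ surface $X$. Bryan and Gyenge proved that the reciprocal of the series $\sum_{n}e(\Hilb^{n}(X)^{G})\,q^{n-1}$ is an eta product, and a modular cusp form of weight $\frac12 e(X/G)$ for $\Gamma_{0}(|G|)$. We give an elementary proof. The quiver varieties, crepant resolutions and hyperk\"ahler deformations of the original argument are replaced by linear algebra with binary forms: taking orthogonal complements, alternately in even and in odd degrees, turns a homogeneous ideal of finite colength in $\CC[x,y]$ into a decreasing chain of divisors on $\PP^{1}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a complex $K3$ surface $X$ and a finite group $G$ acting faithfully on $X$ by symplectic automorphisms. The group acts on each Hilbert scheme of points $\Hilb^{n}(X)$, which is to be read as the Douady space if $X$ is not projective. Following Bryan and Gyenge \cite{BG}, we collect the topological Euler characteristics of the fixed loci in the \emph{$G$-fixed partition function}
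\[
Z_{X,G}(q)=\sum_{n\geq 0}e\left(\Hilb^{n}(X)^{G}\right)q^{n-1}.
\]
We always take $q=\exp(2\pi i\tau)$ with $\tau$ in the upper half-plane $\HH$, and we write
\[
\varphi(q)=\prod_{m\geq 1}(1-q^{m}),\qquad \eta(\tau)=q^{1/24}\varphi(q).
\]

\subsection{The Main Results}
Our aim is an elementary proof of the main theorem of \cite{BG}.

\begin{theorem}[Bryan--Gyenge]\label{thm:main}
The reciprocal of $Z_{X,G}(q)$ is a modular cusp form for $\Gamma_{0}(|G|)$ of weight $\frac12 e(X/G)$.
\end{theorem}

The terminology is that of \cite{BG}. The function is holomorphic on $\HH$, it obeys the transformation law of the stated weight with a multiplier system, and it vanishes to order at least one at $q=0$. At the other cusps it is meromorphic, and poles do occur for two of the 82 types of action in Xiao's list \cite{Xiao}; see \cite[Corollary~1.9]{BG}. For trivial $G$ the theorem goes back to G\"ottsche \cite{Go}, and for cyclic $G$ to Bryan and Oberdieck \cite{BO}.

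We also prove the two explicit formulas of \cite{BG} that lie behind it. The first concerns the \emph{local partition function} of a finite subgroup $K\subset\SU(2)$,
\[
Z_{K}(q)=\sum_{n\geq 0}e\left(\Hilb^{n}(\CC^{2})^{K}\right)q^{n-\frac{1}{24}}.
\]
Recall the classification of these subgroups \cite{Klein}. If $K$ is not cyclic, then it contains $-1$, and $K/\{\pm1\}$ acts on $\PP^{1}$ with exactly three non-free orbits. Their sizes $E,F,V$ are as follows.
\[
\begin{array}{c|cccc}
\text{type of }K & D_{n} & E_{6} & E_{7} & E_{8}\\ \hline
(E,F,V) & (n-2,\,2,\,n-2) & (6,4,4) & (12,8,6) & (30,20,12)
\end{array}
\]
In each case $|K|=4E$ and $F+V-E=2$, and each of $E,F,V$ divides $2E$.

\begin{theorem}[{\cite[Theorem~1.2]{BG}}]\label{thm:local}
If $K$ is cyclic, then $Z_{K}(q)=\eta(\tau)^{-1}$. Otherwise
\[
Z_{K}(q)=\frac{\eta(2\tau)^{2}\,\eta(4E\tau)}{\eta(\tau)\,\eta(2E\tau)\,\eta(2F\tau)\,\eta(2V\tau)}.
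\]
\end{theorem}

Near any point of $X$, the stabilizer acts in suitable holomorphic coordinates as a subgroup of $\SU(2)$, and so it acts freely on a punctured neighborhood. Hence $G$ has only finitely many non-free orbits $p_{1},\dots,p_{r}\in X/G$. Let $G_{i}\subset\SU(2)$ be the stabilizer of a point over $p_{i}$, and put
\[
k=|G|,\qquad k_{i}=|G_{i}|,\qquad a=e(X/G)-r.
\]

\begin{theorem}[{\cite[Theorem~1.6]{BG}}]\label{thm:global}
We have
\[
Z_{X,G}(q)=\eta(k\tau)^{-a}\prod_{i=1}^{r}Z_{G_{i}}\bigl(q^{k/k_{i}}\bigr).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorems~\ref{thm:local} and~\ref{thm:global}]
A product $\prod_{d\mid k}\eta(d\tau)^{a_{d}}$ with $a_{d}\in\ZZ$ is holomorphic on $\HH$, is meromorphic at the cusps, and transforms under $\Gamma_{0}(k)$ with weight $\frac12\sum a_{d}$ and a multiplier system \cite[\S2.1]{Ko}. By Theorem~\ref{thm:local}, $Z_{G_{i}}^{-1}$ is a product of powers of the $\eta(d\tau)$ with $d\mid k_{i}$, and its exponents add up to $1$. By Theorem~\ref{thm:global}, $Z_{X,G}^{-1}$ is therefore a product of powers of the $\eta(d\tau)$ with $d\mid k$, and its exponents add up to $a+r=e(X/G)$. Finally $Z_{X,G}(q)^{-1}=q+O(q^{2})$ by definition.
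\end{proof}

Theorem~\ref{thm:global} is a routine stratification, and the difficulty lies in the non-cyclic case of Theorem~\ref{thm:local}. We deduce it from a statement in which no finite group appears. Let $\I^{N}$ be the projective variety of homogeneous ideals of colength $N$ in $\CC[x,y]$. Let $\C_{n}$ be the set of chains $C_{0}\geq C_{1}\geq\cdots$ of effective divisors on $\PP^{1}$ with $\sum\deg C_{i}=n$. A chain is determined by its differences $C_{m-1}-C_{m}$, which are arbitrary effective divisors, so
\begin{equation}\label{eq:chains}
\C_{n}=\bigsqcup_{d_{1}+2d_{2}+\cdots=n}\ \prod_{m\geq1}\Sym^{d_{m}}(\PP^{1}).
\end{equation}
The unitary group $\U(2)$ acts on both $\I^{N}$ and $\C_{n}$.

\begin{theorem}\label{thm:bijection}
For each $N\geq0$ there is a $\U(2)$-equivariant semialgebraic bijection
\[
\I^{N}\longrightarrow\bigsqcup_{\substack{j\in\ZZ,\ n\geq0\\ 2n+2j^{2}+j=N}}\C_{n}.
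\]
\end{theorem}

The proof has two steps. Orthogonal complements carry the ideals with label $(j,n)$ to those with label $(j+1,n)$, and once $j\geq n$ an ideal is determined by the greatest common divisors of its graded pieces.

\subsection{Relation to Earlier Work}
The only earlier proof of Theorem~\ref{thm:local} in all types that we know is that of \cite{BG}. It compares the Hilbert schemes of $[\CC^{2}/\{\pm1\}]$ and of $T^{*}\PP^{1}$. For this it realizes both as quiver varieties, applies Bellamy and Craw's description of the projective crepant resolutions of $\Sym^{n}(\CC^{2}/\{\pm1\})$ \cite{BC}, and uses an equivariant form of Nakajima's hyperk\"ahler deformation \cite{N94}. There is also an expression for $Z_{K}$ in terms of a theta function, which comes from Nakajima's theory and was made explicit in \cite{GNS}. We use none of these results. Apart from the facts on eta products and on subgroups of $\SU(2)$ recalled above, we need only general properties of the Euler characteristic.

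Several ingredients are borrowed. The global argument, the cyclic case and the labels $(j,n)$ come from \cite{BG}. Since $\C_{n}$ is the locus in $\Hilb^{n}(T^{*}\PP^{1})$ fixed by scaling the fibers \cite[Chapter~7]{N99}, Theorem~\ref{thm:bijection} is an elementary substitute for \cite[Proposition~3.1]{BG}. Lemma~\ref{lem:forms} is classical, being the two-variable case of the growth theorems of Macaulay and Gotzmann; compare \cite{Ia}. The varieties $\I^{N}$ are studied in \cite{IY,BF}, and invariant homogeneous ideals are used in type $D$ in \cite{GNS}.

The model for Theorem~\ref{thm:bijection} is the decomposition of a partition into its $2$-core and $2$-quotient \cite[\S2.7]{JK}. On monomial ideals, our two involutions add every addable box and delete every removable box of one checkerboard color, which is a known action of the affine Weyl group on partitions \cite{vL}. For quiver varieties, Weyl group symmetries are provided by reflection functors \cite{Ma,N03}. Grassmannians are familiar there as the fibers of the map forgetting one vertex \cite{N98}, and fibers of such maps are used to compute Euler characteristics in \cite{BGS}. Our contribution is to lift the operation on partitions to all homogeneous ideals, $\U(2)$-equivariantly, and to observe that this suffices for Theorem~\ref{thm:local}.

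\subsection{Structure of paper}
Section~\ref{sec:global} proves Theorem~\ref{thm:global} and disposes of cyclic stabilizers. Section~\ref{sec:local} proves Theorem~\ref{thm:bijection} and then Theorem~\ref{thm:local}. We do not discuss the refinements of the Euler characteristic considered in \cite{BG}.

\section{The global partition function}\label{sec:global}

For complex varieties, and for Zariski locally closed subsets of compact complex spaces, the Euler characteristic is additive over finite stratifications and multiplicative in fiber bundles. If an algebraic torus $T$ acts on a variety $Y$, then $e(Y)=e(Y^{T})$ \cite{BB}.

Let $\Hilb^{N}_{0}(\CC^{2})$ be the locus of subschemes supported at the origin, and let $K\subset\SU(2)$ be finite. The scaling action of $\CC^{*}$ commutes with $K$, and its fixed locus in both $\Hilb^{N}(\CC^{2})^{K}$ and $\Hilb^{N}_{0}(\CC^{2})^{K}$ is $(\I^{N})^{K}$. The series $L_{K}(q)=q^{1/24}Z_{K}(q)$ thus satisfies
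\begin{equation}\label{eq:L}
L_{K}(q)=\sum_{N\geq0}e\left(\Hilb^{N}_{0}(\CC^{2})^{K}\right)q^{N}=\sum_{N\geq0}e\left((\I^{N})^{K}\right)q^{N}.
\end{equation}
If $K$ is cyclic we may assume that it is diagonal. The diagonal torus then acts on $(\I^{N})^{K}$, and its fixed points are all the monomial ideals of colength $N$. These correspond to the partitions of $N$, so
\begin{equation}\label{eq:cyclic}
L_{K}(q)=\varphi(q)^{-1}\qquad\text{for $K$ cyclic, including $K=1$.}
\end{equation}

Now let $U=(X/G)\setminus\{p_{1},\dots,p_{r}\}$, a smooth surface with $e(U)=a$. A finite $G$-invariant subscheme of $X$ splits into a part supported on free orbits and one part over each $p_{i}$. The part over $p_{i}$ is determined by its component at one point of the orbit. This component is an arbitrary element of some $\Hilb_{0}^{N}(\CC^{2})^{G_{i}}$, and the total length over $p_{i}$ is then $Nk/k_{i}$.

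The part on free orbits is the pullback of a finite subscheme of $U$, whose length it multiplies by $k$. Consider subschemes of $U$ with exactly $s$ support points, together with an ordering of these points. Those with given lengths $N_{1},\dots,N_{s}\geq1$ form a bundle with fiber $\prod_{l}\Hilb_{0}^{N_{l}}(\CC^{2})$ over the space of $s$ distinct ordered points of $U$. The base has Euler characteristic $a(a-1)\cdots(a-s+1)$, and forgetting the ordering divides the total by $s!$. So the free orbits contribute
\[
\sum_{s\geq0}\binom{a}{s}\left(L_{1}(q^{k})-1\right)^{s}=L_{1}(q^{k})^{a}=\varphi(q^{k})^{-a}.
\]
Multiplying the contributions gives
\begin{equation}\label{eq:global}
q\,Z_{X,G}(q)=\varphi(q^{k})^{-a}\prod_{i=1}^{r}L_{G_{i}}\bigl(q^{k/k_{i}}\bigr).
\end{equation}
The map $X\to X/G$ is a $k$-sheeted covering over $U$, so $24=e(X)=ka+\sum_{i}k/k_{i}$. Therefore $q^{-1}=q^{-ka/24}\prod_{i}q^{-k/(24k_{i})}$, and multiplying \eqref{eq:global} by this identity yields Theorem~\ref{thm:global}.\qed

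\section{The local partition function}\label{sec:local}

Write $S=\CC[x,y]=\bigoplus_{d\in\ZZ}S_{d}$, with $S_{d}=0$ for $d<0$. For a subspace $W\subset S_{d}$, let $\codim W=\dim S_{d}/W$ and define
\[
W^{+}=xW+yW\subset S_{d+1},\qquad W^{-}=\{f\in S_{d-1}: xf,\,yf\in W\}.
\]
Both operations commute with $\GL_{2}(\CC)$. A graded subspace $I=\bigoplus I_{d}$ is an ideal exactly when $I_{d}^{+}\subset I_{d+1}$ for all $d$, and this inclusion is equivalent to $I_{d}\subset I_{d+1}^{-}$.

\begin{lemma}\label{lem:forms}
Let $W\subset S_{d}$ have dimension $w$.
\begin{enumerate}
\item $\dim W^{+}+\dim W^{-}=2w$.
\item If $w>0$, then $\dim W^{+}\geq w+1$. If equality holds, then $W=fS_{w-1}$ for a form $f$, whose degree is necessarily $\codim W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $xu=yv$ with $u,v\in W$, then $u=yf$ and $v=xf$ for some $f\in W^{-}$. Thus $xW\cap yW=xyW^{-}$, which gives (1).

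For (2), the highest power of $x$ dividing a nonzero element is greater for $xW$ than for $yW$. So these two $w$-dimensional spaces are different, and $\dim W^{+}\geq w+1$. We treat equality by induction on $w$, the case $w=1$ being clear. If $w>1$, then $\dim W^{-}=w-1>0$ by (1). The subspace $(W^{-})^{+}$ of $W$ has dimension at least $w$ by the inequality just proved, so it equals $W$. By induction $W^{-}=fS_{w-2}$, and hence $W=fS_{w-1}$.
\end{proof}

For a homogeneous ideal $I$ of finite colength, put
\[
h_{d}=\codim I_{d},\qquad m_{0}=\sum_{d\text{ even}}h_{d},\qquad m_{1}=\sum_{d\text{ odd}}h_{d}.
\]
There are unique integers $j,n$ with
\begin{equation}\label{eq:labels}
m_{0}=n+j^{2},\qquad m_{1}=n+j^{2}+j,
\end{equation}
and we let $\I_{j,n}$ be the set of ideals with these labels. Then
\begin{equation}\label{eq:decomp}
\I^{N}=\bigsqcup_{2n+2j^{2}+j=N}\I_{j,n}.
\end{equation}
An ideal in $\I^{N}$ contains $S_{d}$ for all $d\geq N$. So each $\I_{j,n}$ is a finite union of closed subvarieties of products of Grassmannians.

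Fix a $\U(2)$-invariant Hermitian inner product on every $S_{d}$. Identifying a subspace with the orthogonal projection onto it, we regard all these varieties as compact semialgebraic sets. A map is \emph{semialgebraic} if its graph is; continuity is not required.

\subsection{Proof of Theorem~\ref{thm:bijection}}

\begin{proposition}\label{prop:shift}
For all $j,n\in\ZZ$ there is a $\U(2)$-equivariant semialgebraic bijection $\I_{j,n}\to\I_{j+1,n}$.
\end{proposition}

\begin{proof}
Fix $\epsilon\in\{0,1\}$. Given $I$, we define $I'=\sigma_{\epsilon}(I)$ by leaving $I_{d}$ unchanged for $d\not\equiv\epsilon\pmod 2$. For $d\equiv\epsilon$ we have
\[
I_{d-1}^{+}\subset I_{d}\subset I_{d+1}^{-}.
\]
Let $Q$ be the orthogonal complement of $I_{d-1}^{+}$ in $I_{d+1}^{-}$. Write $I_{d}=I_{d-1}^{+}\oplus W$ with $W\subset Q$, and set
\[
I'_{d}=I_{d-1}^{+}\oplus(Q\cap W^{\perp}).
\]
This lies between the same two spaces as $I_{d}$, so $I'$ is an ideal of finite colength. The spaces $I_{d-1}^{+}$ and $Q$ depend only on the unchanged degrees, so $\sigma_{\epsilon}$ is an involution. It commutes with $\U(2)$. On $\I_{j,n}$ it involves finitely many degrees, and its graph is defined by a first-order formula over the reals, so it is semialgebraic by the Tarski--Seidenberg theorem.

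It remains to find the labels of $I'$. By construction
\begin{equation}\label{eq:reflect}
h_{d}+h'_{d}=\codim I_{d-1}^{+}+\codim I_{d+1}^{-}\qquad(d\equiv\epsilon).
\end{equation}
For $i\geq0$ we have $\dim S_{i+1}+\dim S_{i-1}=2\dim S_{i}$, so Lemma~\ref{lem:forms}(1) gives
\[
\codim I_{i}^{+}+\codim I_{i}^{-}=2h_{i}.
\]
The left side equals $1$ for $i=-1$ and $0$ for $i<-1$. Summing \eqref{eq:reflect} over all integers $d\equiv\epsilon$, we find
\[
\sigma_{0}\colon(m_{0},m_{1})\mapsto(2m_{1}+1-m_{0},\,m_{1}),\qquad
\sigma_{1}\colon(m_{0},m_{1})\mapsto(m_{0},\,2m_{0}-m_{1}).
\]
By \eqref{eq:labels}, this says that $\sigma_{0}$ exchanges $\I_{j,n}$ with $\I_{-1-j,n}$, and that $\sigma_{1}$ exchanges $\I_{j,n}$ with $\I_{-j,n}$. The required bijection is $\sigma_{1}\circ\sigma_{0}$.
\end{proof}

\begin{proposition}\label{prop:stable}
If $j\geq n\geq0$, there is a $\GL_{2}(\CC)$-equivariant bijective morphism $\C_{n}\to\I_{j,n}$.
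\end{proposition}

\begin{proof}
Given a chain $(C_{i})\in\C_{n}$, let $f_{i}$ be a form with divisor $C_{i}$, and define
\begin{equation}\label{eq:ideal}
I_{d}=
\begin{cases}
0 & \text{if } d<2j,\\
f_{i}\,S_{d-\deg f_{i}} & \text{if } d\in\{2j+2i,\ 2j+2i+1\},\ i\geq0.
\end{cases}
\end{equation}
This is an ideal because $f_{i+1}$ divides $f_{i}$. Since $\deg f_{i}\leq n\leq 2j$, the spaces in the second line are nonzero and have codimension $\deg f_{i}$. The degrees $d<2j$ contribute $j^{2}$ to $m_{0}$ and $j^{2}+j$ to $m_{1}$, so $I\in\I_{j,n}$. We obtain an equivariant morphism. It is injective because $f_{i}$ is the greatest common divisor of $I_{2j+2i}$.

For surjectivity, let $I\in\I_{j,n}$, and let $l\geq0$ be the least integer with $I_{2l+1}\neq0$. Then $I_{d}=0$ for all $d<2l$, so
\[
l(l+1)\leq m_{1}=n+j(j+1)<(j+1)(j+2),
\]
and $l\leq j$. On the other hand,
\[
j=m_{1}-m_{0}=\sum_{i\geq0}\bigl(1+\dim I_{2i}-\dim I_{2i+1}\bigr).
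\]
The terms with $i<l$ equal $1$. The terms with $i\geq l$ are at most $0$: this follows from Lemma~\ref{lem:forms}(2) if $I_{2i}\neq0$, and from $I_{2i+1}\neq0$ otherwise. As $l\leq j$, we conclude that $l=j$ and that
\[
\dim I_{2i+1}=\dim I_{2i}+1\qquad\text{for all } i\geq j.
\]
Moreover $\sum_{i\geq j}h_{2i}=m_{0}-j^{2}=n\leq 2j$, so $I_{2i}\neq0$ for $i\geq j$. For these $i$, the inclusion $I_{2i}^{+}\subset I_{2i+1}$ forces equality in Lemma~\ref{lem:forms}(2), and it forces $I_{2i+1}=I_{2i}^{+}$. Hence $I$ has the shape \eqref{eq:ideal} for forms $f_{i}$ of degree $h_{2j+2i}$, and these degrees add up to $n$. Finally $S_{2}I_{2j+2i}\subset I_{2j+2i+2}$, and taking greatest common divisors shows that $f_{i+1}$ divides $f_{i}$.
\end{proof}

By Proposition~\ref{prop:shift}, the sets $\I_{j,n}$ with $n$ fixed are all in equivariant semialgebraic bijection with one another. If $n<0$ they are empty, since an ideal in $\I_{0,n}$ would have $m_{0}=n$. If $n\geq0$, Proposition~\ref{prop:stable} identifies $\I_{n,n}$, and so each of them, with $\C_{n}$. Theorem~\ref{thm:bijection} now follows from \eqref{eq:decomp}.\qed

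\subsection{Proof of Theorem~\ref{thm:local}}

The cyclic case is \eqref{eq:cyclic}. For the rest we use the following standard fact: \emph{two compact semialgebraic sets related by a semialgebraic bijection, continuous or not, have the same Euler characteristic.} Indeed, the alternating count of cells in a cell decomposition is invariant under such bijections \cite[Chapter~4, \S2]{vdD}, and for a compact set it equals $e$ by triangulation.

Let $K\subset\SU(2)$ be any finite subgroup. The bijection of Theorem~\ref{thm:bijection} restricts to the $K$-fixed loci. By \eqref{eq:L} and \eqref{eq:chains} we get
\begin{equation}\label{eq:product}
L_{K}(q)=\Bigl(\,\sum_{j\in\ZZ}q^{2j^{2}+j}\Bigr)\prod_{m\geq1}P_{K}(q^{2m}),
\qquad
P_{K}(t)=\sum_{d\geq0}e\left(\Sym^{d}(\PP^{1})^{K}\right)t^{d}.
\end{equation}
For the trivial group, $\Sym^{d}(\PP^{1})=\PP^{d}$ gives $P_{1}(t)=(1-t)^{-2}$. Comparing \eqref{eq:product} with \eqref{eq:cyclic}, we recover Gauss's identity
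\begin{equation}\label{eq:gauss}
\sum_{j\in\ZZ}q^{2j^{2}+j}=\frac{\varphi(q^{2})^{2}}{\varphi(q)}.
\end{equation}

Suppose now that $K$ is not cyclic. The quotient map $\PP^{1}\to\PP^{1}/K\cong\PP^{1}$ has degree $2E$, and it ramifies to order $2E/b$ along the non-free orbit of size $b$, for $b=E,F,V$. By division with remainder, an invariant effective divisor is uniquely the pullback of an effective divisor on $\PP^{1}/K$ plus multiples of these three orbits, each multiplicity being less than the ramification order. Therefore
\[
P_{K}(t)=\frac{1}{(1-t^{2E})^{2}}\cdot\frac{1-t^{2E}}{1-t^{E}}\cdot\frac{1-t^{2E}}{1-t^{F}}\cdot\frac{1-t^{2E}}{1-t^{V}}
=\frac{1-t^{2E}}{(1-t^{E})(1-t^{F})(1-t^{V})}.
\]
Inserting this and \eqref{eq:gauss} into \eqref{eq:product} gives
\[
L_{K}(q)=\frac{\varphi(q^{2})^{2}\,\varphi(q^{4E})}{\varphi(q)\,\varphi(q^{2E})\,\varphi(q^{2F})\,\varphi(q^{2V})}.
\]
Replacing each $\varphi(q^{d})$ by $\eta(d\tau)$ multiplies the right side by $q^{c/24}$, where
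\[
c=4+4E-1-2E-2F-2V=3-2(F+V-E)=-1.
\]
Since $Z_{K}(q)=q^{-1/24}L_{K}(q)$, Theorem~\ref{thm:local} follows, and with it Theorem~\ref{thm:main}.\qed

\begin{remark}
The bijections above cannot in general be continuous. The Hilbert functions occurring in $\I_{0,3}$ are $(1,1,1,1,1,1)$, $(1,2,1,1,1)$ and $(1,2,2,1)$. They give two copies of $\PP^{1}$ and a $\PP^{1}$-bundle over $\PP^{2}$, whereas $\C_{3}=\PP^{1}\sqcup(\PP^{1}\times\PP^{1})\sqcup\PP^{3}$. The two spaces are not homeomorphic, although both have Euler characteristic $10$.
\end{remark}

\end{document}
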